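\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\vol}{\operatorname{vol}}

\title{An elementary proof of Ruzsa's discrete Brunn-Minkowski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling a conjecture of Ruzsa, van Hintum, Keevash and Tiba showed that
$|A+B|^{1/k}\ge |A|^{1/k}+(1-O_{k,t}(n^{-1}))|B|^{1/k}$ whenever
$A,B\subset\Z^k$, $|A|\ge t|B|$, and no $n$ parallel hyperplanes cover $B$.
We give a short proof of their theorem that avoids Freiman's theorem.
The only result it quotes is the classical Brunn-Minkowski inequality.
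\end{abstract}

\section{Introduction}

For non-empty compact sets $X,Y\subset\R^k$, the Brunn-Minkowski inequality
(see \cite{Gar}) reads
\begin{equation}\label{BM}
\vol(X+Y)^{1/k}\ge\vol(X)^{1/k}+\vol(Y)^{1/k}.
\end{equation}
The same statement for cardinalities of finite subsets of $\Z^k$ is false, and
for $k\ge2$ it fails badly when both sets are progressions on one line.
Requiring full dimension does not repair it, as the sharp bounds of Gardner and
Gronchi \cite{GG} show. On the other hand, the compression method of Green and
Tao \cite{GT} recovers it up to a small error for dense subsets of a box with
long sides. Ruzsa \cite[Conjecture 4.12]{Ruz06} predicted that it is enough for
one summand to be thick in every direction. Throughout, $A$ and $B$ are finite
and non-empty.

\begin{conj}\label{conj}
Given $k\in\N$ and $\epsilon>0$, there is $n$ such that
$|A+B|^{1/k}\ge|A|^{1/k}+(1-\epsilon)|B|^{1/k}$ whenever $A,B\subset\Z^k$ and
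no $n$ parallel hyperplanes cover $B$.
\end{conj}

Van Hintum, Keevash and Tiba \cite{HKT} proved the following stronger statement.
The purpose of this paper is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.2]{HKT}}]\label{main}
Given $k\in\N$ and $t>0$, there is $c=c_{k,t}$ with the following property.
If $n\in\N$, the sets $A,B\subset\Z^k$ satisfy $|A|\ge t|B|$, and no $n$
parallel hyperplanes cover $B$, then
\[ |A+B|^{1/k}\ge|A|^{1/k}+(1-cn^{-1})|B|^{1/k}. \]
\end{thm}

Taking $t=\epsilon^k$ gives Conjecture \ref{conj}, since for $|A|<\epsilon^k|B|$
the bound $|A+B|\ge|B|$ suffices. The example $A=B=\{0,\dots,n\}^k$ shows that
the order $n^{-1}$ cannot be improved.

The proof in \cite{HKT} treats the cases $|A|\asymp|B|$ and $|A|\gg|B|$
separately. It rests on a refinement of Freiman's theorem and a quantitative
Freiman-Bilu theorem, both from \cite{HK}, together with Pl\"unnecke's
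inequality, Lev's theorem on iterated sumsets, and a stability theorem for
\eqref{BM}. Our proof uses none of these and handles both cases at once. Apart
from \eqref{BM}, everything it needs is proved below. The machinery of \cite{HKT}
also gives variants for subsets of $\Z$, phrased in terms of generalised
arithmetic progressions, which we do not address.

\subsection{Brunn-Minkowski and sublattices}

We work with sublattices of $\Z^k$ in place of progressions. A \emph{frame} is a
set $V=\{v_1,\dots,v_k\}$ of $k$ linearly independent vectors of $\Z^k$. Writing
$X/H$ for the image of $X$ in $\Z^k/H$, we put
\[ \Lambda_V=\sum_i\Z v_i,\qquad P_V=\sum_i[-1,1]v_i,\qquad
\partial_VX=\sum_i|X/\Z v_i|. \]
For the dilate $RP_V$, counting in each coordinate gives
\begin{equation}\label{count}
|(z+\Lambda_V)\cap RP_V|\le(2R+1)^k\qquad\text{for all }z\in\R^k,\ R>0.
\end{equation}
The quantity $\partial_VX$ plays the role of a boundary: the Brunn-Minkowski
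inequality holds for cardinalities once $|X|$ is reduced by $\partial_VX$ (Lemma
\ref{cosets}(a)). So it is enough to find a frame $U$ with
$\partial_UB\le c|B|/n$.

\subsection{Stability}

Like \cite{HKT}, we first describe the sets for which there is something to
prove. The description below is much cruder than those in \cite{HKT} or, for
$A=B$, in \cite{HST}. It suffices because a reduced basis of $\Gamma$ will serve
as the frame $U$.

\begin{thm}\label{stab}
Given $k\in\N$ and $t>0$, there is $C\in\N$ with the following property. Suppose
that $A,B\subset\Z^k$ satisfy $|A|\ge t|B|$ and
$|A+B|^{1/k}\le|A|^{1/k}+|B|^{1/k}$, and that no $C$ parallel hyperplanes cover
$B$. Then there are a frame $V$ and a lattice $\Gamma$ with
$\Lambda_V\sub\Gamma\sub\Z^k$ and $[\Gamma:\Lambda_V]\le C|B|$, such that $C$
translates of $\Gamma\cap4P_V$ cover $B$.
\end{thm}

Here is the idea. A pigeonhole argument of Sanders \cite{San} gives a frame $V$
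such that $\partial_VA$ is small and boundedly many translates of $2P_V$ cover
$B$. As $\partial_VA$ is small, addition within the cosets of $\Lambda_V$ already
accounts for nearly all of $|A+B|$. This leaves almost no room for growth in the
quotient $\Z^k/\Lambda_V$, and sets that grow by a factor less than $3/2$ are
dense in cosets of a subgroup. That subgroup is $\Gamma/\Lambda_V$.

\section{Lemmas and tools}

\subsection{Coverings}

We begin with three standard facts: Auerbach's choice of a basis, Ruzsa's covering
argument \cite{Ruz99}, and Hermite's lattice reduction.

\begin{lem}\label{cover}
(a) A finite set $S\subset\Z^k$ that spans $\R^k$ contains a frame $V$ with
$S\sub P_V$.

(b) If $\emptyset\ne B'\sub B$, then at most $|B-B|/|B'|$ translates of $B'-B'$
suffice to cover $B$.
\end{lem}

\begin{proof}
For (a), choose $V\sub S$ to maximise $|\det V|$ and use Cramer's rule. For (b),
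take a maximal disjoint family of sets $b-B'\sub B-B$ with $b\in B$. For each
$z\in B$, the set $z-B'$ meets some member $b-B'$, so $z\in b+B'-B'$.
\end{proof}

\begin{lem}\label{hermite}
Let $\Gamma$ be a lattice of rank $k$ in a $k$-dimensional Euclidean space. For
some $w>0$, it is covered by parallel hyperplanes spaced $w$ apart and contains
linearly independent vectors $u_1,\dots,u_k$ of length at most $2^{k-1}w$.
\end{lem}

\begin{proof}
The case $k=1$ is clear. For $k>1$, let $u_1$ be a shortest non-zero vector of
$\Gamma$. Apply induction to the orthogonal projection of $\Gamma$ to
$u_1^\perp$, obtaining $w$, vectors $u_2',\dots,u_k'$, and hyperplanes in
$u_1^\perp$. The preimages of these hyperplanes cover $\Gamma$ and have the same
spacing. Lift each $u_i'$ to $u_i\in\Gamma$ with
$\|u_i-u_i'\|\le\|u_1\|/2\le\|u_i\|/2$. Then $\|u_1\|\le\|u_i\|\le2\|u_i'\|$.
\end{proof}

\subsection{Almost periods}

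In this subsection $A,B\subset\Z^k$ and $E=|A+B|-|A|$. The first lemma will bound
$|B-B|/|B|$, however large $|A|/|B|$ may be.

\begin{lem}\label{diff}
If $B$ does not lie in a hyperplane, then
$\displaystyle|B-B|\le2\Big(\frac{6kE}{|A|}\Big)^k\frac{|A+B|^2}{|A|}$.
\end{lem}

\begin{proof}
Let $D=B-B$. By Lemma \ref{cover}(a) there is a frame $V$ with
$V\sub D\sub P_V$. The function $\rho(v)=|(A+v)\sm A|$ is subadditive, and
$\rho(b-b')=|(A+b)\sm(A+b')|\le E$ for $b,b'\in B$. In particular $E>0$. Put
$L=|A|/(2kE)$ and $W=\{\sum_ix_iv_i:x_i\in\Z\cap[0,L]\}$, so that $|W|\ge L^k$
and $\rho\le|A|/2$ on $W$. By \eqref{count}, $D$ meets at least $3^{-k}|D|$
cosets of $\Lambda_V$, so $|D+W|\ge(L/3)^k|D|$.

Any element $b-b'+w$ of $D+W$ equals $(a+b)-(a-w+b')$ for every
$a\in A\cap(A+w)$. It is thus a difference of two elements of $A+B$ in at least
$|A|/2$ ways. Hence $|D+W|\le2|A+B|^2/|A|$.
\end{proof}

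The second lemma supplies many directions in which $A$ has a small projection.
Its proof is the argument of Sanders \cite{San}, which builds on an observation
of Katz and Koester. We measure the error against $E$ rather than $|A+B|$.

\begin{lem}\label{periods}
Given $K\ge1$ and $N\in\N$, there is $\delta\in(0,1)$ such that if
$|B-B|\le K|B|$, then some translate of $B$ has a subset $S$ with
$|S|\ge\delta|B|$ and $|A/\Z v|\le E/N$ for all non-zero $v\in S$.
\end{lem}

\begin{proof}
Define $\delta_0=1$, $\delta_{j+1}=\delta_j^2/(2K)$, $\delta=\delta_N/2$ and
\[ m_j=\min\{|A+B'|:B'\sub B,\ |B'|\ge\delta_j|B|\}. \]
As $m_0=|A+B|$ and $m_N\ge|A|$, we have $m_j-m_{j+1}\le E/N$ for some $j<N$. Let
$B'$ attain $m_j$, and call $v$ \emph{popular} if
$|B'\cap(B'+v)|\ge\delta_{j+1}|B|$. At most $|B-B|\delta_{j+1}|B|\le|B'|^2/2$
ordered pairs from $B'$ have an unpopular difference. So for some $b\in B'$, the
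set $S$ of popular elements of $B'-b$ has size at least $|B'|/2\ge\delta|B|$.

Let $Z=A+B'$ and $0\ne v\in S$. Then $Z\cap(Z+v)$ contains $A+(B'\cap(B'+v))$, so
$|Z\sm(Z+v)|\le m_j-m_{j+1}\le E/N$. Every coset of $\Z v$ that meets $Z$ also
meets $Z\sm(Z+v)$, and $Z$ contains a translate of $A$. Thus $|A/\Z v|\le E/N$.
\end{proof}

\subsection{Brunn-Minkowski in cosets}

Inside a single coset we use compressions, as in Bollob\'as and Leader \cite{BL}
and Green and Tao \cite{GT}. Close relatives of the next lemma and of Lemma
\ref{cosets}(a) appear in \cite[Section 2]{CL} and \cite[Section 2.3]{HKT}. We
write $s_+=\max\{s,0\}$.

\begin{lem}\label{compress}
Let $V$ be a frame, and let $X$ and $Y$ be finite non-empty sets, each lying in a
coset of $\Lambda_V$. Then $|X+Y|^{1/k}\ge(|X|-\partial_VX)_+^{1/k}+|Y|^{1/k}$.
\end{lem}

\begin{proof}
Translating and changing coordinates, we may assume that $V=\{e_1,\dots,e_k\}$ is
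the standard basis and $X,Y\subset\Z_{\ge0}^k$. The compression $T_i$ moves the
points of a set along each line parallel to $e_i$ so that their $i$th coordinates
become $0,1,2,\dots$. Since $|I+J|\ge|I|+|J|-1$ for finite non-empty
$I,J\subset\Z$, we have $T_iX+T_iY\sub T_i(X+Y)$. Also
$|T_iX/\Z e_j|\le|X/\Z e_j|$. This is clear for $j=i$. For $j\ne i$, in each plane
parallel to $e_i$ and $e_j$, the number of $e_j$-lines meeting $T_iX$ is the
largest number of points of $X$ on an $e_i$-line, which is at most the number of
$e_j$-lines meeting $X$.

A compression that changes a set lowers the sum of all its coordinates, so after
finitely many steps we may assume that every $T_i$ fixes $X$. Then exactly
$|X/\Z e_i|$ points of $X$ have $i$th coordinate zero. The set $X'$ of points of
$X$ with no zero coordinate therefore satisfies $|X'|\ge|X|-\partial_VX$, and
$X'-\{0,1\}^k\sub X$. If $X'$ is empty, use $|X+Y|\ge|Y|$. Otherwise apply
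\eqref{BM} to
\[ (X'+[-1,0]^k)+(Y+[-1,0]^k)\sub X+Y+[-1,0]^k.\qedhere \]
\end{proof}

We now sum over cosets, using the level set method of Henstock and Macbeath
\cite{HM}. Part (b) is our replacement for Freiman's theorem. It ends with the
familiar argument for sumsets below the threshold $3/2$, an easy case of Kneser's
theorem (see \cite{TV}). It is essential that the constant
\[ \eta=(12/11)^{1/k}-1 \]
does not depend on the parameter $m$.

\begin{lem}\label{cosets}
Let $V$ be a frame and let $X,Y\subset\Z^k$ be finite and non-empty. Put
$x=(|X|-\partial_VX)_+^{1/k}$ and $y=|Y|^{1/k}$.

(a) We have $|X+Y|^{1/k}\ge x+y$.

(b) Suppose that $|X+Y|^{1/k}<x+y+\eta\min\{x,y\}$, and that each coset of
$\Lambda_V$ contains at most $m$ points of $Y$. Then there is a lattice $\Gamma$
with $\Lambda_V\sub\Gamma\sub\Z^k$ and $[\Gamma:\Lambda_V]\le|Y-Y|$, some coset
of which contains at least $|Y|/(6m)$ points of $Y$.
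\end{lem}

\begin{proof}
If $x=0$ then (a) is trivial and (b) is vacuous, so let $x>0$. For
$\xi\in\Z^k/\Lambda_V$ put
\[ f(\xi)=\big(|X\cap\xi|-\partial_V(X\cap\xi)\big)_+,\qquad g(\xi)=|Y\cap\xi|. \]
As $\partial_VX=\sum_\xi\partial_V(X\cap\xi)$, we have $\sum f\ge x^k$. Write
$\max f=a^k$ and $\max g=b^k$ with $a,b>0$. For $0<s<1$ consider the non-empty
sets $F_s=\{f>sa^k\}$ and $G_s=\{g>sb^k\}$, and let
\[ p=\int_0^1|F_s|\,ds,\qquad q=\int_0^1|G_s|\,ds,\qquad
r=\int_0^1|F_s+G_s|\,ds. \]
Then $a^kp=\sum f\ge x^k$ and $b^kq=y^k$. By Lemma \ref{compress}, each coset in
$F_s+G_s$ contains more than $s(a+b)^k$ points of $X+Y$. Integrating over $s$
gives $|X+Y|\ge(a+b)^kr$, so
\begin{equation}\label{gain}
|X+Y|^{1/k}\ge(r/p)^{1/k}x+(r/q)^{1/k}y.
\end{equation}
Since $r\ge p$ and $r\ge q$, this proves (a).

Under the hypotheses of (b), inequality \eqref{gain} forces $p,q>\frac{11}{12}r$,
and so $p+q-\frac53r>\frac r6$. Hence for some $s$, the sets $F=F_s$ and $G=G_s$
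satisfy $|F|+|G|-\frac53|F+G|>\frac r6$. Neither is larger than $F+G$, so
\[ \min\{|F|,|G|\}>\tfrac23|F+G|+\tfrac r6. \]
For $d\in G-G$ this gives $|F\cap(F+d)|\ge2|F|-|F+G|>|F|/2$. So for
$d,d'\in G-G$ the sets $F+d$ and $F+d'$ intersect, that is, $d-d'\in F-F$.
Exchanging the roles of $F$ and $G$ and taking $d'=0$ shows that $F-F\sub G-G$.
Thus $G-G$ is a subgroup of $\Z^k/\Lambda_V$, say $\Gamma/\Lambda_V$. Its order
is at most $|Y-Y|$, as $G\sub Y/\Lambda_V$. Finally, $G$ lies in one coset of
$G-G$, so some coset of $\Gamma$ contains at least $|G|>r/6\ge q/6\ge|Y|/(6m)$
points of $Y$.
\end{proof}

\section{Proofs}

Write $\alpha=|A|^{1/k}$ and $\beta=|B|^{1/k}$. Implied constants depend only on
$k$ and $t$. Both proofs use the inequality $(1-s)_+^{1/k}\ge1-s$ for $s\ge0$.

\begin{proof}[Proof of Theorem \ref{stab}]
As $\beta=O(\alpha)$, we have $|A+B|=O(|A|)$ and
\[ E=|A+B|-|A|\le(\alpha+\beta)^k-\alpha^k=O(\alpha^{k-1}\beta). \]
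So Lemma \ref{diff} gives $|B-B|\le K|B|$ for some $K=K(k,t)\ge1$, and we can fix
$N=N(k,t)\in\N$ large enough that
\[ \sigma:=\frac{kE}{N\alpha^{k-1}}<\frac\eta2\min\{\alpha,\beta\}. \]
Take $\delta$ and $S$ from Lemma \ref{periods}. Put $M=K/\delta$, $m=5^kM$ and
$C=\lceil6mMK\rceil$, all of which depend only on $k$ and $t$.

By Lemma \ref{cover}(b), $B$ is covered by at most $M$ translates of $S-S$. Since
$M\le C$ and no $C$ parallel hyperplanes cover $B$, the set $S$ spans $\R^k$.
Lemma \ref{cover}(a) gives a frame $V$ with $V\sub S\sub P_V$. Then $B$ is covered
by at most $M$ translates of $2P_V$, so by \eqref{count} each coset of
$\Lambda_V$ contains at most $m$ points of $B$.

As $V\sub S$, we have $\partial_VA\le kE/N$. So
$x=(|A|-\partial_VA)_+^{1/k}$ satisfies $x\ge\alpha-\sigma\ge\alpha/2$, and
\[ |A+B|^{1/k}\le\alpha+\beta\le x+\beta+\sigma<x+\beta+\eta\min\{x,\beta\}. \]
Lemma \ref{cosets}(b) with $X=A$ and $Y=B$ now gives a lattice $\Gamma$ with
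$\Lambda_V\sub\Gamma\sub\Z^k$ and $[\Gamma:\Lambda_V]\le K|B|\le C|B|$, and a
coset of $\Gamma$ containing at least $|B|/(6m)$ points of $B$. Among these
points, a set $B'$ of size at least $|B|/(6mM)$ lies in one translate of $2P_V$.
Then $B'-B'\sub\Gamma\cap4P_V$, and by Lemma \ref{cover}(b), $C$ translates of
$B'-B'$ cover $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be as in Theorem \ref{stab}. We will take $c\ge2C$, so for $n\le2C$ the
theorem follows from $|A+B|\ge|A|$. We may therefore assume that $n>2C$, and also
that $|A+B|^{1/k}\le\alpha+\beta$. Take $V$ and $\Gamma$ from Theorem \ref{stab},
so that $C$ translates of $Q=\Gamma\cap4P_V$ cover $B$.

Give $\R^k$ the inner product in which $V$ is orthonormal, and apply Lemma
\ref{hermite} to $\Gamma$ to obtain a spacing $w$ and a frame $U\subset\Gamma$.
The set $Q$ has diameter at most $8\sqrt k$, so it meets at most $1+8\sqrt k/w$
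of the hyperplanes. The hypothesis on $B$ gives $n<C(1+8\sqrt k/w)$. As $n>2C$,
it follows that $w=O(1/n)$, and so $n\|u\|=O(1)$ for all $u\in U$.

For $u\in U$, the set $Q+\{u,2u,\dots,nu\}$ therefore lies in $\Gamma\cap RP_V$
for some $R=O(1)$. It has at least $n$ points in each coset of $\Z u$ that meets
$Q$, so by \eqref{count},
\[ n|Q/\Z u|\le|\Gamma\cap RP_V|\le(2R+1)^k[\Gamma:\Lambda_V]=O(|B|). \]
Hence $\partial_UB\le C\,\partial_UQ\le c|B|/n$ for a suitable $c=c_{k,t}\ge2C$.
Lemma \ref{cosets}(a), with the frame $U$, $X=B$ and $Y=A$, yields
\[ |A+B|^{1/k}\ge\alpha+(1-c/n)_+^{1/k}\beta\ge\alpha+(1-c/n)\beta.\qedhere \]
\end{proof}

\section{Concluding remarks}

The best value of $c_{k,t}$ is asked for in \cite{HKT}. The argument above is
effective but wasteful: for fixed $t$ it gives a constant triply exponential in
$k$. Most of the loss comes from the repeated squaring in Lemma \ref{periods}.
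The almost-periodicity method of Croot and Sisask \cite{CS} may reduce it, but we
do not see how this approach could answer the following question.

\begin{quest}
Does Theorem \ref{main} hold with $c_{k,1}$ bounded by a polynomial in $k$?
\end{quest}

\end{document}
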